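\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{eks}[lemma]{Example}
\newtheorem*{deff}{Definition}
\numberwithin{equation}{lemma}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}%
   \noindent\textbf{\thelemma\ #1} --- }

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\num}[1]{\langle\, w \,\rangle_r^{#1}}

\begin{document}

\title{Osculating conditions on rational curves\\
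and the conservation of number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characteristic numbers of rational curves for incidence and hyperplane
tangency are twisted descendants. It is shown that this description cannot
extend to general Schubert conditions on osculating flags: for rational normal
curves in $\P^r$, these numbers violate the conservation of number. When
cross-ratios are prescribed, all the numbers take their generic values if and
only if the cross-ratios are algebraically independent, and the numbers
determine the cross-ratios up to conjugation and finitely many choices. When
none are prescribed, the numbers drop, multiplicities included, in every
characteristic $p$ with $r<p<\exp(c\,r^{1/3})$.
\end{abstract}

\section*{Introduction}

For Schubert \cite{Schubert}, a twisted cubic consisted of its points, its
tangent lines and its osculating planes, and he imposed conditions on all
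three. The general form of his problem is to count rational curves in $\P^r$
whose osculating flags satisfy given Schubert conditions. Stable maps have
solved an important part of it. In particular, Kock \cite{Kock} expressed
pointed tangency to a hyperplane by a modified psi class, so that the
corresponding characteristic numbers became twisted descendants. It is natural
to look for further corrections of the psi classes that would handle the
remaining conditions in the same way.

A solution of that kind would obey the conservation of number. Its answers
would be the same for all prescribed values of the cross-ratios of the marks,
which is the property behind Kontsevich's recursion. They would also be
independent of the characteristic. The purpose of this note is to show that
Schubert's numbers have neither property. Already for rational normal curves in
$\P^r$, with $r$ large, we prove the following.

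\begin{quote}
{\em Every specialisation of the prescribed cross-ratios that creates a new
algebraic relation over $\Q$ strictly decreases some characteristic number}
(Theorem~\ref{cross}). {\em Consequently the numbers determine the
cross-ratios up to conjugation and finitely many choices}
(Corollary~\ref{finite}).

{\em With no cross-ratios prescribed, for every prime $p$ with
$r<p<\exp(c\,r^{1/3})$ some characteristic number is strictly smaller in
characteristic $p$ than over $\C$} (Theorem~\ref{primes}).
\end{quote}

\noindent
The conditions are always in general position and the solutions are counted
with multiplicity. The missing solutions have escaped to the boundary.

The proof has two parts. The first (Sections \ref{prelim}--\ref{boundary}) is
about degenerations. Consider a binary form lying in a linear series, and
record the vanishing orders of both at the zeros of the form. If this
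configuration does not deform along a given specialisation, then some
characteristic number drops (Proposition~\ref{drop}). The second part (Sections
\ref{squares}--\ref{numbers}) constructs such configurations. They come from
squares of sparse polynomials, which can encode any system of equations.

The result is a negative one. It does not compute the generic complex values,
and it says nothing about a fixed small $r$; see \ref{limits}. We end with two
examples that can be checked by hand.

\section{Preliminaries}\label{prelim}

\para{General conventions.}
Let $k$ be an algebraically closed field of characteristic $0$ or greater than
$r$. Let $V=H^0(\P^1,\mathcal O(r))$, viewed as the polynomials in $t$ of
degree at most $r$. A {\em series} is a subspace $U\subset V$. Its {\em
vanishing sequence} at $z$ is the list $a_1<\dots<a_q$ of the orders of its
non-zero elements at $z$, where $q=\dim U$. The series is {\em ramified} at $z$
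if $a_q\geq q$.

The Wronskian $\Wr(U)$ is a binary form of degree $q(r+1-q)$, defined up to
scalar. Its leading coefficient at $z$ is the Vandermonde determinant of the
$a_i$. By the assumption on the characteristic, $\Wr(U)$ is therefore non-zero,
and it has order $\sum(a_i-i+1)$ at $z$.

We need two well-known finiteness statements. The first goes back to Eisenbud
and Harris \cite{EH}, and the second to Lyashko and Looijenga \cite{Looijenga}.

\begin{lemma}\label{finiteness}
--- Let $k\subset\F\subset\Omega$ be algebraically closed fields.

\noindent{\rm (a)} A series over $\Omega$ is defined over $\F$ if all the zeros
of its Wronskian are.

\noindent{\rm (b)} Let $\varphi\in\Omega[u]$ be monic of degree $m\leq r$. If
$\varphi(0)$ and the critical values of $\varphi$ lie in $\F$, then
$\varphi\in\F[u]$.
\end{lemma}

\begin{proof}
--- The map $U\mapsto\Wr(U)$ is linear in the Pl\"ucker coordinates and has no
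base points, so it is finite. This gives (a). The map sending $\varphi$ to
$\varphi(0)$ and the elementary symmetric functions of its critical values is
weighted homogeneous. If all critical values vanish then $\varphi$ has a single
root, so the zero fibre consists of $u^m$ alone. Hence this map is finite too.
\end{proof}

\para{Characteristic numbers.}
A parametrised rational normal curve is a basis $x=(x_0,\dots,x_r)$ of $V$, up
to scalar. Its osculating flag is a morphism $F_x:\P^1\to\Fl$ to the variety of
complete flags in $\P^r$. The Pl\"ucker coordinates of the $q$'th step of $F_x$
are the Wronskians of $q$ of the $x_\alpha$.

Fix $n\geq3$ distinct points $\lambda=(\lambda_1,\dots,\lambda_n)$ of $\P^1$.
Consider curves with $N$ distinct marks $z_1,\dots,z_N$, where $z_i=\lambda_i$
for $i\leq n$ and the other marks are free. Let $Y^\lambda\subset\Fl^N$ be the
closure of the image of
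$$
(x,z)\longmapsto\big(F_x(z_1),\dots,F_x(z_N)\big).
$$
We always assume $N\geq r+3$. This loses nothing, since an extra mark required
to lie on a hyperplane just multiplies each count by $r$. The map is then an
embedding. Indeed, projection from $r-1$ of the points $x(z_i)$ recovers the
cross-ratio of any other four marks, and $r+2$ of the points then recover $x$.
So $\dim Y^\lambda=r^2+2r+N-n$.

For Schubert classes $w=(w_1,\dots,w_N)$ on $\Fl$ of total codimension
$\dim Y^\lambda$, the {\em characteristic number} is
$$
\num{\lambda}:=\int_{Y^\lambda}w_1\times\dots\times w_N .
$$
By Kleiman's theorem \cite{Kleiman}, general translates of the Schubert
varieties cut $Y^\lambda$ in finitely many points, none of them on the
boundary. Thus $\num{\lambda}$ counts, with multiplicity, the marked rational
normal curves satisfying the conditions. In characteristic $0$ all
multiplicities are $1$.

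The number depends only on the point of the scheme $M_{0,n}$ over $\Z$ that
lies under $\lambda$. For $n=3$, fixing $\lambda$ merely removes the
reparametrisations, and we get the classical problem with no prescribed
cross-ratios.

\para{Specialisation.}\label{special}
Let $\oo$ be a complete discrete valuation ring with residue field $k$ and with
fraction field $K$ of characteristic $0$. Lift the $\lambda_i$ to sections of
$\P^1_\oo$, and let $\lambda_K$ be the resulting configuration over $K$. The
closure $\mathcal Y$ of $Y^{\lambda_K}$ in $\Fl^N_\oo$ is flat over $\oo$, and
$Y^\lambda$ is a component of its special fibre.

A non-zero effective cycle on $\Fl^N$ has non-negative intersection number with
every product of Schubert classes, and at least one of these numbers is
positive. Therefore
$$
\num{\lambda}\leq\num{\lambda_K}\qquad\text{for all }w,
$$
and the inequality is strict for some $w$ as soon as the special fibre of
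$\mathcal Y$ has a second component.

\section{Boundary results}\label{boundary}

We keep the notation of \ref{special}.

\begin{deff}
--- A {\em nest} consists of a series $U\subset V$, of dimension $b$ say, and a
non-zero form $f\in U$, such that
\begin{itemize}
\item[{\sf (A)}] $U$ has no base points, and $2b<r$;
\item[{\sf (B)}] $f$ vanishes at $\lambda_1,\dots,\lambda_n$;
\item[{\sf (C)}] at each zero of $f$, some element of $U$ has higher order than
$f$; and $U$ is ramified at one or more of these zeros.
\end{itemize}
\end{deff}

\para{The stratum of a nest.}
Let $z_1,\dots,z_l$ be the distinct zeros of $f$, with $z_i=\lambda_i$ for
$i\leq n$. Let $m_j$ be their multiplicities. Choose the coordinate $t$ so that
all of them are finite. Now let $(f,U,z_{n+1},\dots,z_l)$ vary in
$\Fl(1,b;V)\times(\P^1)^{l-n}$ over $\oo$.

Fix $j$, put $m=m_j$, and let $a=(a_1<\dots<a_b)$ be the vanishing sequence of
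the given $U$ at $z_j$. Near the given point we can write
\begin{equation}\label{expand}
f=\kappa\Big((t-z_j)^m+\sum_{s\neq m}c_s\,(t-z_j)^s\Big),
\qquad
g_i=(t-z_j)^{a_i}+\sum_{s\notin a}c_{is}\,(t-z_j)^s .
\end{equation}
Here $\kappa$ is a unit, and $g_1,\dots,g_b$ is the unique basis of $U$ of this
shape. The functions $c_s$ with $s<m$ and $c_{is}$ with $s<a_i$, for all $j$,
will be called the {\em equations}. They cut out the {\em stratum} of the nest,
which is the locus where all multiplicities and vanishing sequences persist.

\begin{deff}
--- The nest is {\em stuck} if, near the given point, its stratum is supported
over the closed point of $\oo$.
\end{deff}

\begin{prop}\label{drop}
--- If there is a stuck nest, then $\num{\lambda}<\num{\lambda_K}$ for some $N$
and some $w$.
\end{prop}

For the proof we degenerate the curve so that $f$, the rest of $U$, and the
rest of $V$ have three different orders of magnitude. We then show that the
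limit flags remember every parameter of the degeneration.

\para{The degeneration.}\label{degen}
Divide the indices $0,\dots,r$ into the blocks $\{0\}$, $\{1,\dots,b-1\}$ and
$\{b,\dots,r\}$. Take a basis of $V$ adapted to the given flag $f\in U$ and lift
it to $\oo$. Apply to it a variable block upper unitriangular matrix $y$, and
call the result $e_0,\dots,e_r$. The entries of $y$ are coordinates on a chart
of $\Fl(1,b;V)$, on which $f=e_0$ and $U=\langle e_0,\dots,e_{b-1}\rangle$.

Let $L$ be the least common multiple of the $m_j$. Let $D$ be the largest of
the fractions $(a_i-s)/m_j$, taken over all $j$ and all equations $c_{is}$ at
$z_j$. By {\sf (C)} there is such an equation, so $D>0$. Put
\begin{equation}\label{curve}
x=Q\cdot\big(e_0;\ \eps_1e_1,\dots,\eps_1e_{b-1};\
\eps_1\eps_2e_b,\dots,\eps_1\eps_2e_r\big)^{T},
\qquad \eps_1=\pi^L,\quad\eps_2=\gamma\pi^{LD}.
\end{equation}
Here $\pi$ and $\gamma$ are invertible variables, and $Q$ is a variable
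invertible block lower triangular matrix with $Q_{00}=Q_{11}=Q_{bb}=1$. By the
block $LU$ decomposition, $(Q,\gamma,\pi,y)\mapsto x$ is dominant and
generically finite onto $\PGL_{r+1}$. Together with $z_{n+1},\dots,z_l$ we
therefore have
$$
\delta:=r^2+2r+l-n
$$
independent variables.

Let $\mathcal R$ be the coordinate ring over $\oo$ of an affine neighbourhood
of the nest in the variables $(Q,\gamma,y,z)$. Choose it so small that
\eqref{expand} holds and that the stratum lies over the closed point of $\oo$.
With $\rho_j=\pi^{L/m_j}$, set
$$
\mathcal A=\mathcal R\big[\,\pi,\ c_s/\rho_j^{\,m_j-s},\
c_{is}/\rho_j^{\,a_i-s}\,\big]\subset\mathcal R[\pi,\pi^{-1}],
$$
where all the equations are used. This ring is graded by the exponent of $\pi$.
The degree zero part of $\mathcal A/\pi\mathcal A$ is the coordinate ring of
the stratum, so $\pi$ is not a unit.

Let $\mathfrak p$ be a minimal prime over $\pi$. It has height one and contains
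all the equations. Since the nest is stuck, $\mathfrak p$ lies over the closed
point of $\oo$. The dimension formula now gives
\begin{equation}\label{trdeg}
\operatorname{trdeg}_k k(\mathfrak p)=\delta .
\end{equation}

Choose a discrete valuation of the fraction field of $\mathcal A$ centred at
$\mathfrak p$. Extend it to an algebraically closed field whose residue field
$\Omega$ has infinite transcendence degree over $k(\mathfrak p)$. A bar will
denote reduction to $\Omega$. We write $\hat c_s$ and $\hat c_{is}$ for the
reductions of the quotients adjoined in $\mathcal A$. Note that
$(\bar f,\bar U,\bar z)$ lies in the stratum.

Let $Z\subset\Fl_\Omega$ be the support of the flat limit of the curve
$F_x(\P^1)$. Its components are defined over the algebraic closure of
$k(\mathfrak p)$. In the next three lemmas,

\begin{quote}
$\F$ is any algebraically closed field, $k\subset\F\subset\Omega$, over which
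the components of $Z$ and the points $\ov{x(z_j)}\in\P^r$ are defined.
\end{quote}

\noindent
For a $q$-dimensional space $\omega$ of linear forms on $\P^r$ over $k$, choose
a lift to $\oo$, and let $V_\omega$ be the series obtained by applying these
forms to $x$.

\begin{lemma}\label{zeros}
--- For general $\omega$ and any zero $t$ of $\Wr(V_\omega)$, the reduction of
the flag $F_x(t)$ is defined over $\F$.
\end{lemma}

\begin{proof}
--- The zeros of $\Wr(V_\omega)$ are the points where $F_x$ meets the Schubert
divisor of $\omega$. The reduction of this divisor is defined over $k$, and for
general $\omega$ it contains no component of $Z$. So it meets $Z$ in finitely
many points, all defined over $\F$.
\end{proof}

\begin{lemma}\label{main}
--- The reductions $\bar y$, $\bar z$ and $\bar Q$ are defined over $\F$.
\end{lemma}

\begin{proof}
--- Reduce the Pl\"ucker vectors of $F_x$, and let $\Phi:\P^1\to\Fl$ be the
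morphism they define after their base points are removed. Its image $Z_0$ is a
component of $Z$. By \eqref{curve}, $\Phi=\bar Q\cdot\Phi_0$. The non-zero
Pl\"ucker coordinates of $\Phi_0$ are the Wronskians $\Wr(\bar e_I)$, where $I$
runs over the index sets that fill each block before entering the next one.

The last step of $\Phi_0$ is given by $r+1-b$ forms of degree $r$. They are
linearly independent, because a non-trivial combination of them is the
Wronskian of a hyperplane in $V$. So the image of $Z_0$ in the dual projective
space has degree at least $r-b>r/2$, while the whole limit cycle has degree $r$
there. It follows that $\Phi$ is birational onto $Z_0$, and that $Z_0$ has
multiplicity one in the limit cycle.

Let $t_0$ be a zero of $\bar f\cdot\Wr(\bar U)$. It is a base point of the
first or of the $b$'th reduced Pl\"ucker vector. In the stable limit of the
graph of $F_x$, a tree of positive degree is therefore attached at $t_0$. The
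image of this tree is a connected curve through $\Phi(t_0)$, and it does not
contain $Z_0$. So $\Phi(t_0)$ lies on two components of $Z$, and hence it is
defined over $\F$.

By {\sf (B)} this applies to the three $k$-points
$\lambda_1,\lambda_2,\lambda_3$. They fix the parametrisation, so the
normalisation map $\Phi$ of $Z_0$ is defined over $\F$. Then all the points
$t_0$ are defined over $\F$. This gives $\bar z$ and the line spanned by
$\bar f$. By Lemma~\ref{finiteness}(a) it also gives $\bar U$. Thus $\bar y$
and $\Phi_0$ are defined over $\F$.

It remains to recover $\bar Q$ from $\Phi=\bar Q\cdot\Phi_0$. Write $\bar Q$ as
a block unitriangular matrix times a block diagonal one. The steps $1$ and $b$
of $\Phi$ are constant, and they determine the unitriangular factor. The steps
$2$ and $b+1$ of $\Phi_0$ are the curves
$$
\big(\Wr(\bar e_0,\bar e_\alpha)\big)_{0<\alpha<b}
\qquad\text{and}\qquad
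\big(\Wr(\bar e_0,\dots,\bar e_{b-1},\bar e_\alpha)\big)_{\alpha\geq b}.
$$
Both are non-degenerate, again because no series has Wronskian zero. So their
images under $\bar Q$ determine the diagonal blocks up to scalars. The
conditions $Q_{00}=Q_{11}=Q_{bb}=1$ fix the scalars.
\end{proof}

\begin{lemma}\label{bubbles}
--- The elements $\hat c_s$, $\hat c_{is}$ and $\bar\gamma$ lie in $\F$.
Consequently $k(\mathfrak p)\subset\F$.
\end{lemma}

\begin{proof}
--- Fix $j$, put $m=m_j$ and $\rho=\rho_j$, and substitute $t=z_j+\rho u$.
Since $\rho^m=\eps_1$, the vector $x/\eps_1$ reduces to
\begin{equation}\label{line}
\bar Q\cdot\big(\bar\kappa\,\varphi(u);\
\bar e_1(\bar z_j),\dots,\bar e_{b-1}(\bar z_j);\ 0,\dots,0\big)^T,
\qquad
\varphi(u)=u^m+\sum_{s<m}\hat c_s\,u^s .
\end{equation}
The middle block is non-zero by {\sf (A)}. By Lemma~\ref{main}, everything in
\eqref{line} except $\varphi$ is defined over $\F$. So if $u$ is integral and
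the reduction of the point $x(z_j+\rho u)$ is defined over $\F$, then
$\varphi(\bar u)\in\F$.

{\sc step 1:} Taking $u=0$ gives $\varphi(0)\in\F$. Next take a general
$\omega$ of dimension $2$. In the variable $u$, the pencil $V_\omega$ reduces
to $\langle 1,\varphi\rangle$, so its Wronskian reduces to $\varphi'$. Every
critical point of $\varphi$ is thus the reduction of a zero of
$\Wr(V_\omega)$. By Lemma~\ref{zeros} the critical values lie in $\F$, and by
Lemma~\ref{finiteness}(b) so do the $\hat c_s$. From now on,
$\varphi(\bar u)\in\F$ implies $\bar u\in\F$.

{\sc step 2:} Take a general $\omega$ of dimension $b$. Row operations bring
the matrix $\omega Q$ to the form $(1\mid\mu)$, with $\mu$ integral. Then
\eqref{curve} shows that
$$
V_\omega=\{\,g+\eps_2\,\theta(g):g\in U\,\},
$$
where $\theta(e_0)=\eps_1\sum_{\beta\geq b}\mu_{0\beta}e_\beta$ and
$\theta(e_\alpha)=\sum_{\beta\geq b}\mu_{\alpha\beta}e_\beta$ for
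$0<\alpha<b$. The induced map
$\bar\theta:\bar U/\langle\bar f\rangle\to V/\bar U$ is defined over $\F$. As
$\omega$ varies, $\bar\theta$ runs through a dense set of such linear maps.

The basis of $V_\omega$ of the shape \eqref{expand} has coefficients
$c_{is}+\eps_2\eta_{is}$. Here the $\eta_{is}$ are integral, and
$$
\sum_{s\notin a}\bar\eta_{is}\,(t-\bar z_j)^s\equiv\bar\theta(\bar g_i)
\pmod{\bar U}.
$$
In particular $\bar\eta_{is}\in\F$. By the choice of $D$, the quotients
$\eps_2/\rho^{\,a_i-s}$ are integral. So in the variable $u$, the series
$V_\omega$ reduces to the span of the polynomials
\begin{equation}\label{slice}
u^{a_i}+\sum_{s<a_i,\ s\notin a}
\Big(\hat c_{is}+\ov{\eps_2/\rho^{\,a_i-s}}\cdot\bar\eta_{is}\Big)u^s,
\qquad i=1,\dots,b.
\end{equation}
Each finite root of their Wronskian is the reduction of a zero of
$\Wr(V_\omega)$. It therefore lies in $\F$, by Lemma~\ref{zeros} and Step~1. By
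Lemma~\ref{finiteness}(a), all the coefficients in \eqref{slice} lie in $\F$.

{\sc step 3:} If $a_i-s<Dm$, the coefficient in \eqref{slice} is just
$\hat c_{is}$. If $a_i-s=Dm$, then $i=b$, and the coefficient is
$\hat c_{bs}+\bar\gamma\,\bar\eta_{bs}$. By {\sf (C)}, the form $\bar g_b$ is
not a multiple of $\bar f$. Hence $\bar\eta_{bs}$ is a non-zero linear function
of $\bar\theta$, and it takes at least two values as $\omega$ varies. So both
$\hat c_{bs}$ and $\bar\gamma$ lie in $\F$. This second case occurs for at
least one $j$, by the definition of $D$.

Together with Lemma~\ref{main}, this accounts for all the generators of
$k(\mathfrak p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{drop}]
--- On each component of $Z$ choose many $\Omega$-points, all of them generic
and independent over the algebraic closure of $k(\mathfrak p)$. By flatness,
they are the reductions of flags $F_x(z_{l+1}),\dots,F_x(z_N)$. The reduction
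$\zeta$ of $\big(F_x(z_1),\dots,F_x(z_N)\big)$ is a point of the special fibre
of $\mathcal Y$.

Let $\F$ be the algebraic closure of $k(\zeta)$ in $\Omega$. Each component of
$Z$ is cut out by forms of some fixed degree. If enough points were chosen,
these are exactly the forms of that degree which vanish at the chosen points on
the component. So the components are defined over $\F$, and
Lemma~\ref{bubbles} gives $k(\mathfrak p)\subset\F$. By \eqref{trdeg},
$$
\operatorname{trdeg}_k k(\zeta)\ \geq\ \delta+N-l\ =\ \dim Y^\lambda .
$$
Thus $\zeta$ is a generic point of a component of the special fibre. All the
flags chosen on $Z_0$ have the same point in $\P^r$, so this component is not
$Y^\lambda$. Now apply \ref{special}.
\end{proof}

\section{Sparse squares}\label{squares}

A series spanned by monomials is determined by its vanishing sequences at $0$
and $\infty$. A nest can therefore express that a polynomial is sparse and has
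double roots. We use this to encode plane configurations.

\begin{lemma}\label{kronecker}
--- Let $G(t,X)$ be a polynomial over an algebraically closed field of
characteristic $0$, with $G(0,0)\neq0$ and $\deg_tG\leq e$. Let $h>4e$. If
$G(t,t^h)$ is a square, then so is $G$.
\end{lemma}

\begin{proof}
--- The argument is by differentiation, as in the proof of the Mason--Stothers
theorem. Dividing by a square, we may assume that $G$ is square-free, and we
must show that it is constant. Write $G(t,t^h)=s(t)^2$ and $d=\deg_XG$. The
case $d=0$ is clear, so let $d>0$.

Put $\vartheta=t\,\partial_t+hX\partial_X$. An irreducible common factor $P$ of
$G$ and $\vartheta G$ would divide $\vartheta P$, so it would be an eigenvector
of $\vartheta$. Since $P(0,0)\neq0$, the eigenvalue would be zero, and $P$
would be constant. Hence the resultant of $G$ and $\vartheta G$ with respect to
$X$ is a non-zero polynomial in $t$. It has degree at most $2ed$.

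On the other hand, $s$ divides both $G(t,t^h)$ and
$(\vartheta G)(t,t^h)=t\,(s^2)'$, so it divides the resultant. This is
impossible, since $\deg s\geq hd/2>2ed$.
\end{proof}

\begin{deff}
--- A {\em configuration} is a finite subset of $\P^2(k)$ together with a list
of collinear triples of distinct points. Let $\oo'$ be a local ring with
residue field $k$. A {\em lifting} to $\oo'$ is a lifting of the points under
which the listed triples stay collinear.
\end{deff}

The next lemma is von Staudt's algebra of throws, used here as in Mn\"ev's
universality theorem \cite{Mnev}.

\begin{lemma}\label{staudt}
--- Let $\Lambda$ be a ring with finitely many generators $\xi_i$, including
$0$ and $1$, and finitely many relations of the forms $\xi_i+\xi_j=\xi_l$ and
$\xi_i\xi_j=\xi_l$. Let $\Lambda\to k$ be a homomorphism. There is a
configuration containing $(0:1:0)$ and all the points $(1:\xi_i:0)$, with the
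following property. In any lifting to $\oo'$ that fixes $(1:0:0)$ and
$(0:1:0)$, the point $(1:\xi_i:0)$ lifts to
$$
(1:\tau\,\sigma(\xi_i):0),
$$
where $\tau\in\oo'$ reduces to $1$, and $\sigma:\Lambda\to\oo'$ is a
homomorphism lifting the given one. The numbers of points and of triples are at
most linear in the size of the presentation.
\end{lemma}

\begin{proof}
--- Use affine coordinates $(1:v_1:v_2)$. Start with the coordinate triangle,
the point $(0,1)$, and the points $(\xi_i,0)$. List the triples saying that
these points lie on their axes. The join of $(1,0)$ and $(0,1)$ gives the
direction $(1,-1)$. With it we pass from $(v,0)$ to $(0,v)$, and then we
construct $(v_1,v_2)$ from $(v_1,0)$ and $(0,v_2)$.

The line through $(v_1,v_2)$ in the direction $(1,-1)$ meets the first axis in
$(v_1+v_2,0)$. The parallel through $(0,v_2)$ to the join of $(0,1)$ and
$(v_1,0)$ meets it in $(v_1v_2,0)$. Perform one of these two constructions for
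each relation, and list the collinearities used.

Each step intersects two distinct lines, and each of these joins two distinct
earlier points. So the constructions remain valid over $\oo'$. Given a lifting,
apply a projective transformation, congruent to the identity, which restores
the triangle and the two unit points. It acts on the first axis by a scalar.
The lifted coordinates on that axis then satisfy all the relations.
\end{proof}

\para{The nest of a configuration.}\label{construction}
Let $A\in k[t]$ be monic and square-free, with $A(0)\neq0$. We allow $A=1$.
Identify $\P^2$ with the polynomials of degree at most $2$, using the basis
$1,t,t^2$. Represent the points of a configuration by polynomials $\beta_i$.
For each listed triple $E$, choose non-zero constants $\beta_{E,i}$ with
\begin{equation}\label{dependent}
\sum_{i\in E}\beta_{E,i}\,\beta_i=0 .
\end{equation}
Let $\alpha$ run over the points $i$ and the pairs $(E,i)$, and let $S$ be the
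number of these indices.

Choose integers $\nu_i\in[0.7M,0.8M]$ and $\nu_E\in[1.4M,1.6M]$, and put
$\nu_{E,i}=\nu_E-\nu_i$. All the $\nu_\alpha$ then lie strictly between $M/2$
and $M$. We require that they be distinct, and that $\nu_E$ be a sum of two of
them only in the three obvious ways. This excludes $O(S^3)$ hyperplanes, so it
can be achieved with $M=O(S^3)$. With $h=8\deg A+17$, put
$$
B(t,X)=1+\sum_\alpha\beta_\alpha(t)\,X^{\nu_\alpha},
\qquad
f=t\,A(t)\,B(t,t^h)^2 .
$$
For any $r>2\deg f+4$, let $U$ be spanned by $1$, $t^r$ and the monomials
occurring in $f$.

As always, $k$ must have characteristic $0$ or greater than $r$. Then
{\sf (A)} is clear, and so is {\sf (C)} at $0$ and $\infty$, where $U$ is
ramified. The Wronskian of a monomial series is a monomial, so such a series is
unramified elsewhere. Since $f$ involves only $b-2$ monomials, its order at any
other point is less than $b-2$. But $U$ has an element of order $b-1$ there. So
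{\sf (C)} holds.

\begin{prop}\label{encode}
--- Let $\oo'$ be a discrete valuation ring of characteristic $0$ with residue
field $k$. Let $f'\in U'$ be a lifting of $f\in U$ to $\oo'$, and suppose the
zeros of $f$ lift so that all multiplicities and vanishing sequences are
preserved. Change the coordinate so that the zeros at $0$ and $\infty$ stay
fixed. Let $A'$ be the monic polynomial whose roots are the lifted roots of
$A$.

Then the configuration has a lifting $(\beta_i')$ such that every monomial
occurring in $A'\beta'_i$ occurs in $A\beta_i$.
\end{prop}

\begin{proof}
--- Let $a_1<\dots<a_b$ be the exponents of $U$. The elements of $U'$ of order
at least $a_i$ at $0$ form a space of dimension $b-i+1$. Those of degree at
most $a_i$ form a space of dimension $i$. So $t^{a_i}\in U'$, and $U'$ is
spanned by the same monomials as $U$. Hence $f'=t\,P(t,t^h)$, where
$P\in\oo'[t,X]$ lifts $AB^2$ and involves only monomials of $AB^2$.

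Since the multiplicities are preserved, $A'(t)P(t,t^h)$ is a square over the
algebraic closure of the fraction field. By Lemma~\ref{kronecker} with
$e=2\deg A+4$, so is $A'P$. As $A'$ is square-free, we get
$$
P=A'B'^{\,2},\qquad \deg_tB'\leq2,\qquad\deg_XB'\leq M .
$$

The coefficient of $X^0$ in $P$ has degree at most $\deg A$, so $B'(t,0)$ is
constant. After rescaling $f'$ we may take it to be $1$. The other exponents of
$X$ occurring in $P$, up to $M$, are among the $\nu_\alpha$, and these exceed
$M/2$. Taking the square root as a power series in $X$ therefore gives
$$
B'=1+\sum_\alpha\beta'_\alpha X^{\nu_\alpha},
$$
where $2A'\beta'_\alpha$ is the coefficient of $X^{\nu_\alpha}$ in $P$.

So $\beta'_\alpha\in\oo'[t]$ lifts $\beta_\alpha$, and $A'\beta'_\alpha$
involves only monomials of $A\beta_\alpha$. In particular, the $\beta'_{E,i}$
are constants, and they are units. By \eqref{dependent}, $X^{\nu_E}$ does not
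occur in $AB^2$, so it does not occur in $P$. This says that
$\sum_{i\in E}\beta'_{E,i}\,\beta'_i=0$.
\end{proof}

\section{Characteristic numbers}\label{numbers}

We first recall the earlier work. Pandharipande \cite{Pand} gave an algorithm
for the numbers of rational curves in $\P^r$ subject to incidence and
hyperplane tangency. Kock \cite{Kock} included compound conditions by means of
twisted descendants. Graber, Kock and Pandharipande \cite{GKP} extended this to
all homogeneous varieties. Second-order conditions in the plane were treated by
Colley, Ernstr\"om and Kennedy \cite{CEK} and by Kock \cite{Kock:cusp}. Lian
\cite{Lian} counted maps from a general pointed curve using complete
collineations, and \eqref{curve} is a chart of that space. Weighted blow-ups
like the one in \ref{degen} were recently used by Kretschmer \cite{Kretschmer}
to compute characteristic numbers of hypersurfaces.

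Characteristic numbers are known to change in small characteristic, where
inseparability intervenes. The standard example is that of conics in
characteristic $2$; see Vainsencher \cite{Vainsencher}. The primes below are
all larger than the degree.

The closest earlier indication of our phenomenon concerns Schubert varieties of
osculating flags. On a Grassmannian these always intersect properly \cite{EH}.
Ruffo, Sivan, Soprunova and Sottile \cite{RSSS} observed that on a flag variety
they need not. The idea of feeding von Staudt's constructions into a moduli
problem is that of Vakil \cite{Vakil}.

\medskip

In both theorems we use the following standard fact. If a nest is not stuck,
then the closure of the generic fibre of its stratum contains the given point.
So the stratum has a point through the nest with values in a finite extension
$\oo'$ of $\oo$, and Proposition~\ref{encode} applies.

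\subsection{Prescribed cross-ratios}

Let $\lambda,\lambda'\in M_{0,n}(\C)$. We say that $\lambda$ is a {\em proper
specialisation} of $\lambda'$ if its cross-ratios satisfy every polynomial
relation over $\Q$ that those of $\lambda'$ satisfy, and at least one more.

\begin{thm}\label{cross}
--- Let $\lambda$ be a proper specialisation of $\lambda'$. Then
$$
\num{\lambda}\leq\num{\lambda'}
$$
for all $r$ and $w$. There is an $r_0$, depending only on $\lambda$, such that
for every $r\geq r_0$ the inequality is strict for some $w$.
\end{thm}

\begin{proof}
--- Let $T$ be the closure of $\lambda'$ over $\Q$. In a component of $T_\C$
through $\lambda$, choose a point lying on no proper $\Q$-subvariety of $T$,
and join it to $\lambda$ by an irreducible curve. A branch of this curve at
$\lambda$ is a point of $M_{0,n}$ over $\oo=\C[[s]]$. Its generic point
$\lambda_K$ satisfies the same relations over $\Q$ as $\lambda'$, so the two
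have the same characteristic numbers. The inequality follows from
\ref{special}. For strictness we construct a stuck nest.

Choose the coordinate $t$ so that the $\lambda_i$ are finite and
$$
A(t)=\prod_i(t-\lambda_i)=\sum_jA_jt^j
$$
has no zero coefficient. Let $\Lambda\subset\C$ be the ring generated by the
$\lambda_i$ and the $A_j^{-1}$. Choose a presentation as in Lemma~\ref{staudt}
whose generators include $\xi_j=-A_j/A_{j-1}$ for $j=1,\dots,n$. Apply
\ref{construction} to $A$ and the resulting configuration. For every large $r$
this gives a nest, with {\sf (B)} holding because $A$ divides $f$.

Suppose the nest is not stuck, and apply Proposition~\ref{encode}. Up to a
M\"obius transformation, the roots of $A'$ are the points of $\lambda_K$. The
condition on monomials forces the points $1$ and $t$ of the configuration to
stay fixed. By Lemma~\ref{staudt}, the point $1+\xi_jt$ then lifts to
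$1+\tau\sigma(\xi_j)t$.

The monomial $t^j$ does not occur in $A\cdot(1+\xi_jt)$, so it does not occur
in $A'\cdot(1+\tau\sigma(\xi_j)t)$. This means that
$$
A'_j/A'_{j-1}=\tau\,\sigma(A_j/A_{j-1}),\qquad j=1,\dots,n .
$$
Hence the root of $A'$ lifting $\lambda_i$ is $\sigma(\lambda_i)/\tau$. So the
cross-ratios of $\lambda_K$ are the images under $\sigma$ of those of
$\lambda$, and they satisfy all the relations that $\lambda$ satisfies. This
contradicts the hypothesis. The nest is therefore stuck, and
Proposition~\ref{drop} applies.
\end{proof}

\begin{cor}\label{finite}
--- {\rm (a)} All characteristic numbers of $\lambda\in M_{0,n}(\C)$ take their
generic values if and only if its $n-3$ cross-ratio coordinates are
algebraically independent over $\Q$.

\noindent{\rm (b)} The points of $M_{0,n}(\C)$ with given characteristic
numbers, for all $r$ and $w$, form finitely many orbits under
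$\operatorname{Aut}(\C)$. In particular, a point with algebraic coordinates
shares its numbers with only finitely many other points.
\end{cor}

\begin{proof}
--- Part (a) is immediate. For (b), note that the orbits correspond to the
points of the scheme $M_{0,n}$ over $\Q$. Let $\Sigma$ be the set of points
with the given numbers, and let $\eta$ be one of the finitely many generic
points of its closure.

By generic flatness, each single number is constant on a dense open subset of
the closure of $\eta$. This open subset meets $\Sigma$, so $\eta\in\Sigma$. By
the theorem, no proper specialisation of $\eta$ lies in $\Sigma$. Hence
$\Sigma$ consists of these generic points alone.
\end{proof}

\begin{cor}
--- Let $n\geq4$ and let $r$ be large. There is a problem $w$ for which no
cohomology class on $\ov M_{0,N}(\P^r,r)$ has integral $\num{\lambda}$ over the
fibre above $\lambda$ for every $\lambda\in M_{0,n}$. In particular, no
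combination of evaluation classes, modified psi classes and boundary classes
represents these conditions.
\end{cor}

\begin{proof}
--- The class of the fibre does not depend on $\lambda$.
\end{proof}

\subsection{Positive characteristic}

Now let $n=3$, so that no cross-ratio is prescribed. Write $\num{(p)}$ and
$\num{(0)}$ for the numbers in characteristic $p$ and in characteristic $0$.

\begin{thm}\label{primes}
--- There is an absolute constant $c>0$ with the following property. For every
$r$ and every prime $p$ with $r<p<\exp(c\,r^{1/3})$, there are Schubert
conditions $w$ such that
$$
\num{(p)}<\num{(0)} .
$$
\end{thm}

\begin{proof}
--- Let $k=\ov{\F}_p$, and let $\oo$ be its ring of Witt vectors. The binary
expansion of $p$ gives a presentation of $\Lambda=\Z/p$ by $O(\log p)$
additions. Apply Lemma~\ref{staudt}, and then \ref{construction} with $A=1$.
The form $f$ has degree $O(\log^3p)$, so $r>2\deg f+4$ if $c$ is small enough.

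Take three zeros of $f$ as $\lambda_1,\lambda_2,\lambda_3$. If the nest were
not stuck, Proposition~\ref{encode} and Lemma~\ref{staudt} would give a
homomorphism from $\Z/p$ to a ring of characteristic $0$. So it is stuck, and
Proposition~\ref{drop} applies.
\end{proof}

Thus no formula or recursion for these numbers can be valid, with the same
answers, in characteristic $0$ and in all characteristics above a polynomial
bound in $r$.

\para{Limits of the method.}\label{limits}
The theorems do not exclude a formula for the generic complex numbers whose
validity depends essentially on characteristic $0$. Our nests also need $r$ to
grow, and they use osculating spaces of growing order. We do not know whether
conservation fails for curves of large degree in $\P^3$, or for conditions on
points and tangent lines alone.

\subsection{Two examples}

Proposition~\ref{drop} can be applied directly to much smaller nests than those
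of Section~\ref{squares}. In both examples $U$ is spanned by $1$, $t^r$ and the
monomials of $f$. So {\sf (C)} holds as in \ref{construction}, and $U$ cannot
move once $0$ and $\infty$ are fixed.

\begin{eks}
{\em --- Roots of unity.} Let $\lambda\neq1$ be a $q$'th root of unity, and fix
the marks $0,\infty,1,\lambda$. Take
$$
f=t\,(t^q-1),\qquad U=\langle 1,\,t,\,t^{q+1},\,t^r\rangle,
\qquad r\geq\max(9,q+2).
$$
On the stratum, $f$ remains a binomial vanishing at $1$ and at the fourth mark.
So the fourth mark cannot move, and the nest is stuck for every non-constant
deformation of $\lambda$. In particular, already in $\P^9$, some Schubert
problem has fewer solutions when four marks are required to be harmonic than
when they have a general cross-ratio.
\end{eks}

\begin{eks}
{\em --- Characteristic $29$.} We have
$$
t\,(t-4)^3(t+3)^4=t^8-42t^6-28t^5+609t^4+756t^3-3024t^2-5184t,
$$
and $609=21\cdot29$. Let $f$ be the reduction of this polynomial modulo $29$,
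and take
$$
U=\langle 1,\,t,\,t^2,\,t^3,\,t^5,\,t^6,\,t^8,\,t^r\rangle,
\qquad 17\leq r\leq28 .
$$
Fix the marks $0,\infty,4$. A lifting of the nest has the form
$t\,(t-4)^3(t-z)^4$, with no terms $t^7$ and $t^4$. The first condition gives
$z=-3$, and the second then gives $609=0$. So the nest is stuck. Hence, for
$17\leq r\leq28$, some characteristic number of rational normal curves in
$\P^r$ is smaller in characteristic $29$ than over $\C$.
\end{eks}

\end{document}
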